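\documentclass[prb,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Quadratic response at quasi-linear cost. A positive kinetic energy functional for orbital-free molecular dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A kinetic energy functional is constructed whose Pauli energy is nonnegative for every density, whose linear response is the Lindhard function, and whose quadratic response can be brought arbitrarily close to that of the electron gas for all triples of wavevectors. It rests on an exact factorization of the three-point response kernel into products of Legendre functions of one wavenumber each. With $R$ convolutions, whatever the size of the system, the root mean square error of the kernel is $O(R^{-1}\ln^{7/2}R)$. We also prove that any functional built from $R$ isotropic convolutions has an error of at least a constant times $R^{-1}$, so that the rate is optimal up to logarithms. All the results are analytical.
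\end{abstract}

\maketitle

\section{Introduction.}

Orbital-free molecular dynamics reaches larger systems and longer times than the Kohn-Sham (KS) method because it evaluates the electronic kinetic energy, $T_s$, directly from the density. For simple metals the approximations to $T_s$ are usually required to reproduce the Lindhard function.\cite{WT,Perrot,SM} This makes the energy correct to second order in the pseudopotential, which is the order of the effective pair potentials. The three-ion forces first appear at third order and are governed by the quadratic response of the electron gas, known in closed form since the work of Lloyd and Sholl.\cite{LS,BK}

The quadratic response is awkward to use because it couples three wavevectors. On a grid of $M$ points its direct evaluation takes $O(M^2)$ operations, against $O(M\ln M)$ for a convolution by fast Fourier transform (FFT). Wang and Teter\cite{WT} and Foley and Madden\cite{FM} therefore approximated the kernel by a few separable terms. Such a fit has a fixed error. Moreover, functionals of this family need not be positive, and Blanc and Canc\`es\cite{BC} showed that those of the Wang-Teter type can be unbounded from below.

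Gonz\'alez, Gonz\'alez, L\'opez and Stott\cite{GGLS} chose positivity instead. By simplifying the averaged density approach\cite{CAT} they obtained a positive functional with the Lindhard response and the cost of a few FFT's, and with it they calculated the static and dynamic structure of liquid Al. Its quadratic response is not controlled.

Later work has introduced density-dependent kernels\cite{WGC,HC,XWM} and other ways of stabilizing the Pauli energy,\cite{Witt,SunChen} still with the linear response as the guide. Meanwhile the exact quadratic response has been studied for the kinetic energy density\cite{WittCarter} and at finite temperature.\cite{Svensson} Moldabekov {\it et al.}\cite{Moldabekov} have recently proposed it as a constraint on new functionals, and found that a Wang-Teter functional violates it even for collinear wavevectors. We know of no functional, positive or not, that reproduces it with a controlled error at FFT cost.

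In this paper we construct one, as an extension of the functional of Ref.~\onlinecite{GGLS}, and we show that its trade-off between cost and accuracy is essentially the best possible. Section \ref{theory} gives the factorization of the response and the functional. Section \ref{results} states the upper and lower bounds and discusses their meaning for liquid Al. The proofs are collected in the appendices.

\section{Theory.}
\label{theory}

We consider a periodic cell of volume $V$, with mean electron density $\rho_0$, Fermi wavevector $k_F$ and Fermi energy $E_F$. Atomic units are used, except that wavevectors are measured in units of $k_F$. We set $t_0=3k_F^2\rho_0/10$ and
\begin{equation}
u(\vec r)=\rho(\vec r)/\rho_0-1=\sum_{\vec q\neq0}u_{\vec q}\,e^{ik_F\vec q\cdot\vec r}.
\end{equation}
The plane wave cutoff of the density is $q_c\ge2$. The letters $C$ and $C'$ denote positive constants that depend at most on $q_c$, and never on $V$.

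\subsection{The response of the electron gas}

Let $v$ be a weak potential of zero mean, and let $G=[-\frac12\nabla^2-E_F(1+i\omega)]^{-1}$. The third order term of the grand potential of the ideal gas is $-(E_F/3\pi)\int d\omega\,{\rm Tr}(Gv)^3$. It contains a loop with three momenta $\vec p_i$, whose differences $\vec q_1,\vec q_2,\vec q_3$ form a triangle. Feynman's parametrization gives
\begin{gather}
\int\frac{d\vec p}{(2\pi)^3}\prod_{i=1}^3\frac1{p_i^2-z}=\frac{I(z)}{16\pi},
\label{loop}\\
I(z)=\int d\alpha\,(\Delta-z)^{-3/2},
\label{Idef}\\
\Delta=q_1^2\alpha_2\alpha_3+q_2^2\alpha_3\alpha_1+q_3^2\alpha_1\alpha_2 .
\end{gather}
Here $d\alpha=d\alpha_1d\alpha_2$ on the simplex $\alpha_i\ge0$, $\sum\alpha_i=1$. The third order term is thus $(V/6\pi^2k_F)\sum L\,v_{\vec q_1}v_{\vec q_2}v_{\vec q_3}$, where
\begin{equation}
L=-{\rm Re}\int_0^\infty\! d\omega\,I(1+i\omega)=2\int_{\Delta<1}\frac{d\alpha}{\sqrt{1-\Delta}}
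\label{Ldef}
\end{equation}
is the Lloyd-Sholl function, normalized to unity at $q_i=0$. The second order term is $-(Vk_F/2\pi^2)\sum F(q)|v_{\vec q}|^2$, with
\begin{equation}
F(q)=\frac12+\frac{4-q^2}{8q}\ln\left|\frac{2+q}{2-q}\right| .
\end{equation}
A Legendre transformation yields the familiar expansion
\begin{multline}
\frac{T_s}{Vt_0}=1+\frac59\sum_{\vec q}\frac{|u_{\vec q}|^2}{F(q)}\\
-\frac5{81}\sum_{\vec q_1+\vec q_2+\vec q_3=0}K\,u_{\vec q_1}u_{\vec q_2}u_{\vec q_3}+\cdots,
\label{expansion}
\end{multline}
\begin{equation}
K(q_1,q_2,q_3)=\frac{L(q_1,q_2,q_3)}{F(q_1)F(q_2)F(q_3)} .
\end{equation}
By the cubic kernel of an approximate functional we mean the symmetric function that replaces $K$ in its expansion. We measure its error with the norm
\begin{equation}
\|f\|^2=\int_{q_1,q_2,q_3\le q_c}d\vec q_1\,d\vec q_2\,|f|^2,
\end{equation}
in which $\vec q_3=-\vec q_1-\vec q_2$.

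\subsection{Factorization of the quadratic response}

Write $z=|z|e^{i\varphi}$ with $0<\varphi<\pi$, and let $m=\sqrt{-z}$ with ${\rm Re}\,m>0$. To each wavenumber $q>0$ we associate
\begin{gather}
\xi=2\,{\rm arsinh}(q/2m),\\
A_s(q)=Q_{s-1/2}(\cosh\xi),\quad D_s=A_{-s}-A_s ,
\end{gather}
where $Q_\nu$ is the Legendre function of the second kind, given by the series (\ref{series}). Put $\sigma(s)=s/\sin^2\pi s$. Appendix \ref{factor} proves the identity
\begin{align}
I(z)=\frac{i}{\pi m^3}\bigg\{&\int_{\Gamma_1}ds\,\sigma\prod_iD_s(q_i)\nonumber\\
+&\int_{\Gamma_2}ds\,\sigma\Big[\prod_iD_s(q_i)+\prod_iA_s(q_i)\Big]\nonumber\\
-&\int_{\Gamma_3}ds\,\sigma\prod_iA_s(q_i)\bigg\}.
\label{main}
\end{align}
The path $\Gamma_1$ is the segment from $0$ to $i$. The other two are the rays $s=i+ir$ and $s=i+re^{i\varphi/2}$, with $r\ge0$. The bracket on $\Gamma_2$ is to be multiplied out. The term with three factors $A_s$ then cancels and seven products remain. Every product on either ray, multiplied by $\sigma$, is $O[(1+r)e^{-2\varphi r}]$.

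The three wavenumbers are completely separated in eqn.~(\ref{main}). Each product therefore corresponds in real space to a pointwise product of three convolutions.

Eqn.~(\ref{main}) is a massive counterpart of the star-triangle relation of conformal field theory.\cite{DPP} For real $m$ the loop is known to be expressible through the area of a non-Euclidean triangle.\cite{DD} In that case its factorization, eqn.~(\ref{real}), follows from classical formulas for index transforms,\cite{Yak} and we claim no priority for it. However, that formula diverges at the energies needed for a Fermi sea when the three wavenumbers are large. The tilted ray $\Gamma_3$ removes the divergence for all wavenumbers at once.

\subsection{Technical details}
\label{technical}

A single parameter $0<\delta\le1/2$ sets the accuracy. All the quadratures are Gauss-Legendre rules with $p=\lceil3\ln(1/\delta)\rceil$ points per panel.

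\begin{enumerate}
\item In eqn.~(\ref{Ldef}), keep the panels $2^j\delta\le\omega\le2^{j+1}\delta$, $j=0,1,\dots$, until $\omega=\delta^{-2}$ is covered.
\item At each node $\omega$, use eqn.~(\ref{main}) with $z=1+i\omega$. Divide the three paths into panels of length $1/4$, and stop the rays once $r$ reaches $4\varphi^{-1}\ln(1/\delta)$.
\item Divide the function of $q_i$ in each product by $F(q_i)$.
\end{enumerate}

The outcome is a symmetric kernel $K_\delta$, which is the real part of a finite sum of products of functions of one wavenumber. It involves no fitting. The same functions serve for every cell and, in units of $k_F$, for every density.

\subsection{The kinetic energy functional}

The functional of Ref.~\onlinecite{GGLS} is $T_W+T_\beta$, where $T_W=\frac12\int|\nabla\sqrt\rho|^2$ and $T_\beta=\int e_\beta$, with
\begin{equation}
e_\beta=\tfrac3{10}(3\pi^2)^{2/3}\rho^{a}\,(w*\rho^\beta)^2,\quad a=\tfrac53-2\beta .
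\end{equation}
The Fourier transform of the weight is
\begin{equation}
w(q)=-\frac a\beta+\frac1{3\beta}\sqrt{(5-3\beta)^2+\frac5{F}-5-\frac{15q^2}4},
\label{weight}
\end{equation}
and $0<\beta\le0.599$. The cubic kernels $K_W$ and $K_\beta$ of the two terms are short sums of products (appendix \ref{details}). We can therefore write
\begin{equation}
K_\delta-K_W-K_\beta={\rm Re}\sum_j\gamma_j\,f_j(q_1)g_j(q_2)h_j(q_3).
\end{equation}
We set $f_j,g_j,h_j$ to zero at $q=0$ and for $q>q_c$, and define
\begin{equation}
\zeta(\vec r)=-\frac5{81}\,{\rm Re}\sum_j\gamma_j\,(f_j*u)(g_j*u)(h_j*u).
\label{zeta}
\end{equation}
The proposed functional is
\begin{equation}
T_\delta[\rho]=T_W+\int d\vec r\;e_\beta\left[1+\frac{2\rho\rho_0}{\rho^2+\rho_0^2}\,\frac{\zeta}{1+\zeta^2}\right].
\label{functional}
\end{equation}
Passing a correction through a positive function is a device also used by Witt {\it et al.},\cite{Witt} there for the linear response term.

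The following properties are established in appendix \ref{details}, for every $\delta$.

(i) For every density, $\frac12T_\beta\le T_\delta-T_W\le\frac32T_\beta$. In particular the Pauli energy $T_\delta-T_W$ is nonnegative.

(ii) The Thomas-Fermi value and the Lindhard response are exact.

(iii) The cubic kernel is $K_\delta$ for all triples within the cutoff.

(iv) For $1/2\le\beta\le7/12$ the force $\sqrt\rho\;\delta T_\delta/\delta\rho$ that drives the energy minimization stays finite where the density vanishes, as it does in Ref.~\onlinecite{GGLS}.

(v) If $R$ is the number of convolutions in $T_\delta$, the energy and the potential take $O(RM\ln M)$ operations.

\section{Results and discussion.}
\label{results}

\subsection{Accuracy and cost.}

Appendix \ref{errors} proves that
\begin{gather}
R\le C\delta^{-1}\ln^3(1/\delta),
\label{count}\\
\|K_\delta-K\|\le C\delta\ln^{1/2}(1/\delta),
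\label{rms}\\
|K_\delta-K|\le C\delta^{1/2}/(q_1q_2q_3).
\label{pointwise}
\end{gather}
The last bound holds for every triangle with $0<q_i\le q_c$. It therefore covers each triple that occurs in a finite cell, including collinear triples and those on the Kohn anomalies. Eliminating $\delta$ between the first two bounds gives
\begin{equation}
\|K_\delta-K\|\le C\,R^{-1}\ln^{7/2}R .
\label{upper}
\end{equation}

To see whether another construction could do better, consider any functional of the form
\begin{equation}
\begin{gathered}
\phi_0=\rho,\qquad \phi_j=w_j*\Phi_j(\phi_0,\dots,\phi_{j-1}),\\
T=\int d\vec r\;\Phi(\phi_0,\dots,\phi_R).
\end{gathered}
\label{class}
\end{equation}
The $R$ multipliers $w_j(q)$ are arbitrary real functions of the modulus $q$. The $\Phi_j$ and $\Phi$ are arbitrary pointwise functions, smooth near the uniform state. All of them may depend on $\rho_0$.

This class contains $T_\delta$ and the functionals of Refs.~\onlinecite{WT,Perrot,SM,GGLS}. Gradient terms are included, since $|\nabla\phi|^2=\frac12\nabla^2\phi^2-\phi\nabla^2\phi$. Kernels that depend smoothly on local densities are also covered, because through third order their Taylor expansion adds only finitely many convolutions. Appendix \ref{lowerapp} proves that the cubic kernel $K_T$ of every such functional obeys
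\begin{equation}
\|K_T-K\|\ge C'/(R+1).
\label{lower}
\end{equation}

No finite number of isotropic convolutions can thus give the exact quadratic response, and eqn.~(\ref{upper}) is optimal up to its logarithmic factor. Note that a generic expansion of $K$ in $R$ radial basis functions would couple the filtered densities through $R^3$ coefficients at each grid point. It is the diagonal form of eqn.~(\ref{main}) that keeps the total work proportional to $R$.

\subsection{Interatomic forces.}

Let $T_\delta$ and the KS method be used with the same local pseudopotential and the same exchange-correlation functional. By property (ii) they give the same first order density, $u^{(1)}$. Since the energy is stationary, its third order term is the cubic part of the energy functional evaluated at $u^{(1)}$. The two perturbation series therefore agree through second order, and at third order they differ by
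\begin{equation}
-\frac5{81}Vt_0\sum_{\vec q_1+\vec q_2+\vec q_3=0}(K_\delta-K)\,u^{(1)}_{\vec q_1}u^{(1)}_{\vec q_2}u^{(1)}_{\vec q_3}.
\label{third}
\end{equation}
Here the pseudopotential is truncated to the plane wave basis, and the KS energy includes the Brillouin zone integration.

By eqn.~(\ref{pointwise}), this difference tends to zero with $\delta$ for every ionic configuration, and so does its gradient with respect to the ionic positions. The energy and forces thus become correct to one order higher than with the linear response alone.

The density $u^{(1)}$ is a superposition of pseudoatoms. The three-ion potential contained in eqn.~(\ref{third}) is then the Fourier transform of $K_\delta-K$ times three form factors. By Parseval's theorem its $L^2$ norm is at most a constant times $\|K_\delta-K\|$, which is the reason for choosing this norm.

\subsection{Application to liquid Al.}

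At long wavelengths, eqns.~(\ref{Ldef}), (\ref{KW}) and (\ref{Kbeta}) give
\begin{equation}
K\simeq1+\frac18\sum_iq_i^2,\quad K_W+K_\beta\simeq1+\frac{19}{24}\sum_iq_i^2 .
\end{equation}
The discrepancy is independent of $\beta$, so it cannot be removed by adjusting that parameter.

At shorter wavelengths $K$ has a square root singularity where the $\vec q_i$ form an acute triangle inscribed in a circle of radius $k_F$ (appendix \ref{lowerapp}). For equilateral triangles this happens at $q=\sqrt3$. For $q\le\sqrt3$, and with $b=\sqrt{1-q^2/3}$, eqn.~(\ref{polar}) integrates to
\begin{equation}
L=\frac4q\,{\rm artanh}\frac q2+\frac{8\sqrt3\,b}{q^2}\left[\arctan(\sqrt3\,b)-\frac\pi3\right].
\label{equi}
\end{equation}

Liquid Al at 943 K has an ionic density of 0.0529 \AA$^{-3}$, and the main peak of its structure factor lies at 2.70 \AA$^{-1}$.\cite{GGLS} Hence $k_F=1.675$ \AA$^{-1}$, and the singularity falls at 2.90 \AA$^{-1}$, on the flank of that peak. Table \ref{kernels} shows that the exact kernel doubles between these two wavenumbers, whereas the uncorrected kernel rises by less than 10\%. The correction (\ref{zeta}) therefore acts on wavevectors at which the ionic density fluctuations are strong.

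\begin{table}
\caption{Cubic kernels for equilateral triples, from the closed forms (\ref{equi}), (\ref{KW}) and (\ref{Kbeta}), with the value $\beta=0.51$ used in Ref.~\protect\onlinecite{GGLS}. The second column refers to Al at 943 K.}
\label{kernels}
\begin{tabular}{cccc}
\hline
$q$ & $qk_F$ (\AA$^{-1}$) & $K_W+K_\beta$ & $K=\lim_{\delta\to0}K_\delta$\\
\hline
1 & 1.67 & 3.24 & 1.53\\
1.612 & 2.70 & 6.12 & 4.46\\
$\sqrt3$ & 2.90 & 6.69 & 9.25\\
\hline
\end{tabular}
\end{table}

\section{Conclusions.}

Positivity, the Lindhard response and a quadratic response of any prescribed accuracy can be combined in one functional of quasi-linear cost. The error of its cubic kernel decreases as $1/R$ up to logarithms, and no functional made of isotropic convolutions converges faster. Since eqn.~(\ref{main}) holds throughout the upper half plane, it also factorizes each term of the Matsubara sum for the response at finite temperature.

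These results concern the response through third order in the energy, and they give no bound on the higher orders. The quadrature of section \ref{technical} was chosen for ease of proof and has a large prefactor, so its advantage over direct summation is asymptotic in the system size. A coarser rule would leave properties (i), (ii) and (iv) intact. We have performed no simulations, and the effect of the correction on the structure and transport coefficients of liquid Al remains to be determined.

\appendix

\section{Proof of the factorization}
\label{factor}

We begin with real $m>0$. Let ${\cal K}_\nu$ be the modified Bessel function, and let
\[
S=\tfrac12\left(b_1b_2/b_3+b_2b_3/b_1+b_3b_1/b_2\right).
\]
Macdonald's formula\cite{DLMF} reads
\[
{\cal K}_\nu(b_1){\cal K}_\nu(b_2)=\frac12\int_0^\infty e^{-S}{\cal K}_\nu(b_3)\frac{db_3}{b_3}.
\]
The function $e^{-S}$ is smooth and decays rapidly as $b_3\to0$ or $\infty$. Kontorovich-Lebedev inversion\cite{DLMF,Yak} therefore applies, and gives
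\begin{equation}
e^{-S}=\frac4{\pi^2}\int_0^\infty d\tau\,\tau\sinh\pi\tau\prod_i{\cal K}_{i\tau}(b_i).
\label{KL}
\end{equation}
We multiply by $\prod_ib_i^{-1/2}e^{-c_ib_i}$, with $c_i=\cosh\xi_i=1+q_i^2/2m^2$, and integrate over $b_i>0$. The integrals may be interchanged by the bound\cite{Yak} $|{\cal K}_{i\tau}(b)|\le e^{-\epsilon\tau}{\cal K}_0(b\cos\epsilon)$, taken with $\pi/3<\epsilon<\pi/2$. On the right we use\cite{GR}
\[
\int_0^\infty\frac{db}{\sqrt b}\,e^{-cb}{\cal K}_{i\tau}(b)=\sqrt{\frac\pi2}\,\frac{\pi P_{i\tau-1/2}(c)}{\cosh\pi\tau}.
\]
On the left we substitute $b_1=2t_2t_3$ and its cyclic permutations, and then $t_i=t\alpha_i$. The measure $d^3b/\sqrt{b_1b_2b_3}$ becomes $4\sqrt2\,t^2dt\,d\alpha$, and the exponent $S+\sum c_ib_i$ becomes $t^2(1+\Delta/m^2)$. The left side is thus $\sqrt{2\pi}\,m^3I$, so that
\begin{equation}
m^3I=\pi^2\int_0^\infty d\tau\,\frac{\tau\sinh\pi\tau}{\cosh^3\pi\tau}\prod_iP_{i\tau-1/2}(c_i).
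\label{real}
\end{equation}
As a check, both sides equal $\frac12-\sum q_i^2/16m^2$ to first order in the $q_i^2$.

The connection formula\cite{DLMF} between the Legendre functions is $D_s=\pi\tan(\pi s)P_{s-1/2}$. With $s=i\tau$ it turns eqn.~(\ref{real}) into
\begin{equation}
m^3I=\frac i\pi\int_0^{i\infty}ds\,\sigma\prod_iD_s(q_i).
\label{Dform}
\end{equation}

To continue this in $z$ we need bounds on $A_s$. For $\xi=x+iy$ with $x>0$, the hypergeometric series\cite{DLMF} of $Q_\nu$ is
\begin{equation}
A_s=\sum_{n\ge0}\frac{(\frac12)_n}{n!}\,B(s+n+\tfrac12,\tfrac12)\,e^{-(s+2n+1/2)\xi},
\label{series}
\end{equation}
with $B$ the beta function. If ${\rm Re}\,s\ge-1/4$, Euler's integral bounds $|B|$ by $B(n+\frac14,\frac12)$. The $n$th coefficient is then at most $C/(n+1)$, whence
\begin{equation}
|A_s|\le C\lambda\,|e^{-s\xi}|,\qquad\lambda=1+\max(0,-\ln x).
\label{Abound}
\end{equation}
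We also have $|\sigma|\le C|s|e^{-2\pi\,{\rm Im}\,s}$ for ${\rm Im}\,s\ge3/4$.

Fix $0<\theta<\pi/2$. In eqn.~(\ref{Dform}) we add and subtract $\prod_iA_s(q_i)$ on $\Gamma_2$. For real $\xi$, the bounds just obtained allow the subtracted integral to be rotated onto the ray $s=i+re^{i\theta}$. This proves eqn.~(\ref{main}) for negative $z$, with $\Gamma_3$ at the angle $\theta$.

Now let $0<\varphi<\pi$. The number $\sinh(\xi/2)=q/2m$ has argument $(\pi-\varphi)/2$. Comparing its real and imaginary parts gives
\[
\tanh(x/2)=\tan(y/2)\tan(\varphi/2).
\]
Since $\tanh(x/2)<1$, and since $\tanh t\le t\le\tan t$, it follows that
\begin{equation}
0<y<\pi-\varphi,\qquad x\ge y\tan(\varphi/2).
\label{geom}
\end{equation}

On $\Gamma_2$, where $s=i\tau$, we have $|A_s|\le C\lambda e^{(\pi-\varphi)\tau}$ and $|A_{-s}|\le C\lambda$. Each of the seven products contains at most two factors $A_s$. On the tilted ray, eqn.~(\ref{geom}) gives ${\rm Re}(e^{i\theta}\xi)\ge0$ whenever $\varphi\ge2\theta$, so $|A_s|\le C\lambda$ there. Both integrals therefore converge locally uniformly for $2\theta\le\varphi\le\pi$.

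They also do so for $\pi\le\varphi<3\pi/2$, because $-\pi/2<y\le0$ in that range. Both sides of eqn.~(\ref{main}) are thus analytic for $2\theta<\varphi<3\pi/2$, and they agree on $\varphi=\pi$. Hence they agree in the whole sector and, by continuity, at $\varphi=2\theta$. This is eqn.~(\ref{main}).

Finally, $\sin(\varphi/2)\ge\varphi/\pi$. On both rays every product, multiplied by $\sigma$, is then bounded by
\begin{equation}
C\lambda_1\lambda_2\lambda_3\,(1+r)\,e^{-2\varphi r}.
\label{decay}
\end{equation}

\section{The error estimates}
\label{errors}

Since $1/F$ is bounded for $q\le q_c$, it suffices to estimate the errors in $L$.

\subsection{The lower cutoff in $\omega$}

Integrating eqn.~(\ref{Idef}) over $\omega$ gives
\begin{equation}
L_\delta\equiv-{\rm Re}\int_\delta^\infty\! d\omega\,I=2\,{\rm Re}\int\frac{d\alpha}{\sqrt{1+i\delta-\Delta}} .
\end{equation}
Let the triangle with vertices $\vec p_i$ have area ${\cal A}$, circumcentre $\vec O$ and circumradius $q_\circ=q_1q_2q_3/4{\cal A}$. With $\vec X=\sum\alpha_i\vec p_i$,
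\begin{equation}
\Delta=q_\circ^2-|\vec X-\vec O|^2,\qquad d\alpha=d^2X/2{\cal A}.
\label{circle}
\end{equation}
The distribution of $\Delta$ under $d\alpha$ thus has the density $\Theta q_\circ/q_1q_2q_3$. Here $\Theta$ is the total angle of the arcs of the corresponding circle about $\vec O$ that lie in the triangle.

If $q_\circ\le2q_c$ we use $\Theta\le2\pi$. Otherwise the circle has radius at least $q_\circ/2$, while the length of the arcs cannot exceed the perimeter, $3q_c$. In both cases the density is at most $4\pi q_c/q_1q_2q_3$. The bound passes to collinear triples, because the distribution depends weakly continuously on the $q_i$.

By scaling,
\[
\int_{-\infty}^\infty dt\,\big|{\rm Re}\,(t+i\delta)^{-1/2}-t_+^{-1/2}\big|=C\delta^{1/2},
\]
where $t_+^{-1/2}$ is zero for $t<0$. Therefore
\begin{equation}
|L_\delta-L|\le C\delta^{1/2}/(q_1q_2q_3),
\label{B1}
\end{equation}
which also justifies the second equality in eqn.~(\ref{Ldef}).

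For the mean square error we go to real space. By eqn.~(\ref{loop}), $I$ is a constant times the Fourier transform, in $\vec r_1$ and $\vec r_2$, of $e^{-mP}/r_1r_2r_3$. Here $r_3=|\vec r_1-\vec r_2|$ and $P=r_1+r_2+r_3$, and the volume element is $8\pi^2r_1r_2r_3\,dr_1dr_2dr_3$.

The part $P\le1$ has a bounded integral, and hence a bounded transform. For the part $P>1$, Plancherel's theorem bounds the squared norm by
\[
C\int_{P>1}\frac{dr_1dr_2dr_3}{r_1r_2r_3}e^{-2P{\rm Re}\,m}
=C'\int_1^\infty\frac{dP}Pe^{-2P{\rm Re}\,m}.
\]
The integral over the shape of the triangle is finite because $|r_1-r_2|\le r_3$, and likewise for the other sides. For $\omega\le1$ we have ${\rm Re}\,m\ge\omega/3$, so $\|I(1+i\omega)\|\le C\ln^{1/2}(2/\omega)$. Integration over $0<\omega<\delta$ gives
\begin{equation}
\|L_\delta-L\|\le C\delta\ln^{1/2}(1/\delta).
\label{B2}
\end{equation}

\subsection{The quadratures}

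We use the standard estimate for Gauss-Legendre rules.\cite{Trefethen} Suppose that a function is analytic, and bounded by $H$, in the disc of radius $\ell$ about the midpoint of a panel of length $\ell$. Then the $p$-point rule has an error of at most $C\ell H9^{-p}$. Our choice of $p$ gives $9^{-p}\le\delta^6$.

Eqn.~(\ref{Idef}) shows that $I(1+i\omega)$ is analytic for ${\rm Re}\,\omega>0$, with $|I|\le({\rm Re}\,\omega)^{-3/2}$. The panels in $\omega$ therefore contribute a total error of at most $C\delta^{11/2}$. The omitted tail contributes at most $C\delta$.

At each node we have $\varphi=\arctan\omega\ge C'\delta$ and $1\le|m|\le C/\delta$. From
\[
\frac{q\sin(\varphi/2)}{2|m|}\le\sinh\frac x2\le\frac q{2|m|}
\]
we obtain $|\xi_i|\le C$ and $\lambda_i\le C[\ln(1/\delta)+|\ln q_i|]$.

Because $|\xi_i|\le C$, the bound (\ref{decay}) persists within a distance $1/4$ of the rays. Near $\Gamma_1$ the pole of $\sigma$ at $s=0$ is cancelled by $D_0=0$. The maximum principle on the rectangle $|{\rm Re}\,s|\le\frac14$, $-\frac14\le{\rm Im}\,s\le\frac54$ then bounds that integrand by $C\lambda_1\lambda_2\lambda_3$.

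It follows that the panel errors, and the tails of the rays, each add up to at most $C\varphi^{-2}\delta^6\lambda_1\lambda_2\lambda_3\le C\delta^4\lambda_1\lambda_2\lambda_3$. The weights in $\omega$ are positive and sum to at most $2\delta^{-2}$. The total error of the discretization of $L_\delta$ is thus at most
\[
C\delta\prod_i(1+|\ln q_i|).
\]
This function has norm at most $C\delta$, and it is bounded by $C\delta/q_1q_2q_3$. Together with eqns.~(\ref{B1}) and (\ref{B2}), this proves eqns.~(\ref{rms}) and (\ref{pointwise}).

The $j$th panel in $\omega$ has $p$ nodes. Each of them requires at most $Cp\,\varphi^{-1}\ln(1/\delta)$ nodes in $s$, with $\varphi^{-1}\le C(1+2^{-j}/\delta)$. A node in $s$ needs at most four real convolutions, those of the real and imaginary parts of $A_{\pm s}/F$. Summing over the $O[\ln(1/\delta)]$ values of $j$ gives eqn.~(\ref{count}).

\section{Properties of the functional}
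\label{details}

The third order part of $T_W$ is $-(\rho_0/8)\int u|\nabla u|^2$. Since $\sum_{i<j}\vec q_i\cdot\vec q_j=-\frac12\sum q_i^2$, its kernel is
\begin{equation}
K_W=\tfrac98\,(q_1^2+q_2^2+q_3^2).
\label{KW}
\end{equation}
Expanding $e_\beta=t_0(1+u)^a[w*(1+u)^\beta]^2$ gives
\begin{align}
K_\beta=-\frac{81}5\bigg[&\binom a3+2\binom\beta3-\frac{a\beta(3\beta+1)}9\sum_iw_i\nonumber\\
&+\frac{a\beta^2}3\sum_{i<j}w_iw_j+\frac{\beta^2(\beta-1)}3\sum_iw_i^2\bigg],
\label{Kbeta}
\end{align}
with $w_i=w(q_i)$.

Let $Y$ denote the bracket in eqn.~(\ref{functional}), and let $d=2\rho\rho_0/(\rho^2+\rho_0^2)$. Property (i) follows from $e_\beta\ge0$, $0\le d\le1$ and $|\zeta|/(1+\zeta^2)\le1/2$.

Near the uniform state $\zeta=O(u^3)$, $d=1+O(u^2)$ and $e_\beta=t_0+O(u)$. Hence
\[
T_\delta=T_W+T_\beta+t_0\int d\vec r\,\zeta+O(u^4).
\]
The terms through second order are those of $T_W+T_\beta$, which agree with eqn.~(\ref{expansion}) by the choice (\ref{weight}). This is (ii). Inserting eqn.~(\ref{zeta}) gives (iii).

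At fixed $\rho_0$ the Pauli potential is
\begin{align*}
&\tfrac3{10}(3\pi^2)^{2/3}\Big\{a\rho^{a-1}(w*\rho^\beta)^2Y\\
&\qquad+2\beta\rho^{\beta-1}\,w*\big[\rho^a(w*\rho^\beta)Y\big]\Big\}
+e_\beta\frac{\partial d}{\partial\rho}\frac\zeta{1+\zeta^2}\\
&-\frac5{81\rho_0}{\rm Re}\sum_j\gamma_j\Big\{f_j*\big[Z\,(g_j*u)(h_j*u)\big]+{\rm cyclic}\Big\},
\end{align*}
where $Z=e_\beta\,d\,(1-\zeta^2)/(1+\zeta^2)^2$. On the grid, the only factors that can diverge as $\rho\to0$ are $\rho^{a-1}$ and $\rho^{\beta-1}$. Multiplied by $\sqrt\rho$, they are finite when $a\ge1/2$ and $\beta\ge1/2$. The force from $T_W$ is $-\frac12\nabla^2\sqrt\rho$. This proves (iv). Each term of the sum costs a fixed number of FFT's and pointwise products, which proves (v).

\section{The lower bound}
\label{lowerapp}

The proof compares the rank of a section of $K_T$ with the singular values of the same section of $K$.

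\subsection{The rank of $K_T$}

Expand the fields of eqn.~(\ref{class}) in powers of $u$. By induction on $j$, the first order parts are $\phi_j^{(1)}=l_j*u$, with radial multipliers $l_0,\dots,l_R$. The second order parts are sums of radial convolutions of products $\phi_k^{(1)}\phi_n^{(1)}$. The third order parts enter $T$ only through their means, and the mean of $\phi_j$ is $w_j(0)$ times that of $\Phi_j$.

The cubic part of $T$ is therefore a linear combination of integrals $\int\phi_j^{(1)}\phi_k^{(1)}\phi_n^{(1)}$ and $\int\phi_j^{(1)}\phi_k^{(2)}$. Thus $K_T$ is the symmetrization of a sum
\[
\sum_{k,n=0}^RU_{kn}(q_1)\,l_k(q_2)\,l_n(q_3),
\]
with some radial functions $U_{kn}$. After any permutation, at least one of $q_1$ and $q_2$ is the argument of an $l_k$. At fixed $q_3$, then, $K_T$ has rank at most $2R+2$ as a kernel in $(q_1,q_2)$.

\subsection{The singularity of $K$}

Near $q_1=q_2=q_3=\sqrt3$ the circumcentre is inside the triangle. Let $\varrho(\chi)$ be its distance from the boundary in the direction $\chi$. Using eqn.~(\ref{circle}) in polar coordinates,
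\begin{equation}
L=\frac1{\cal A}\int_0^{2\pi}\!d\chi\,\sqrt{1-q_\circ^2+\varrho^2}-\frac{2\pi}{\cal A}(1-q_\circ^2)_+^{1/2}.
\label{polar}
\end{equation}
The first term is a sum over the three sides. It is smooth in the $q_i$, because on side $i$ the radicand is at least $1-q_i^2/4>0$.

Put $q_i=2\sin\vartheta_i$. By the law of sines, $\sin\vartheta_i$ is $q_\circ$ times the sine of the opposite angle. So $\sum\vartheta_i=\pi$ at $q_\circ=1$, and at fixed shape $\sum\vartheta_i$ has a positive derivative with respect to $q_\circ$. Hence $1-q_\circ^2$ is a smooth positive multiple of $\pi-\sum\vartheta_i$.

For $\vartheta_3$ near $\pi/3$, write $\vartheta_1=(\pi-\vartheta_3)/2+x$ and $\vartheta_2=(\pi-\vartheta_3)/2-y$. On a small square $0\le x,y\le\ell$ we then have
\begin{equation}
K=h(x,x)\,(y-x)_+^{1/2}+N(x,y).
\label{split}
\end{equation}
Here $h$ is smooth and bounded away from zero. The remainder $N$ is a smooth function plus a smooth multiple of $(y-x)_+^{3/2}$. All the bounds are uniform in $\vartheta_3$.

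\subsection{The singular values}

Regard these kernels as operators on $L^2(0,\ell)$, with singular values $s_1\ge s_2\ge\cdots$. We use Ky Fan's inequalities,\cite{GK} $s_{2n-1}(XY)\le s_n(X)s_n(Y)$ and $s_{2n-1}(X+Y)\le s_n(X)+s_n(Y)$.

Let $J^\nu$ denote Riemann-Liouville integration of order $\nu$. Take $n$ disjoint translates of a smooth bump of width $\ell/n$. On the $n$-dimensional span of their third derivatives, $\|J^3f\|\ge C'n^{-3}\|f\|$. So $s_n(J^3)\ge C'n^{-3}$, and since $J^3=J^{3/2}J^{3/2}$, also $s_n(J^{3/2})\ge C'n^{-3/2}$. The first term of eqn.~(\ref{split}) is $J^{3/2}$ composed with an invertible multiplication operator, so it obeys a bound of the same form.

Next, $|\partial_y^2N|\le C|y-x|^{-1/2}$, so $N$ maps $L^2$ boundedly into $H^2$. Piecewise linear interpolation then gives $s_n(N)\le Cn^{-2}$. Consequently $s_n(K)\ge C'n^{-3/2}$ for all $n$ above a fixed $n_0$.

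The squared Hilbert-Schmidt distance from $K$ to any kernel of rank at most $2R+2$ is at least\cite{GK}
\[
\sum_{n>2R+2}s_n(K)^2\ge C'(R+1)^{-2}.
\]
We finally integrate over $\vartheta_3$. In this neighbourhood the measure $8\pi^2q_1q_2q_3\,dq_1dq_2dq_3$ that defines the norm is comparable to $dx\,dy\,d\vartheta_3$, and eqn.~(\ref{lower}) follows.

\end{document}
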